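\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\TeV}{\,\mathrm{TeV}}

\begin{document}

\begin{center}
{\LARGE\bf Sharp Unitarity Bounds on the Higgs Coupling\\[4pt] to Vector Resonances}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 12pt

\centerline{\large\bf Abstract}
\begin{quote}
Spin 1 resonances that help the Higgs to unitarize $WW$ scattering also contribute to $h\to\gamma\gamma$. The sum rules of a Higgs and a single $\rho$ suggest that they could raise this rate by a factor of four. In this paper we determine how large the effect can be when unitarity is restored by any number of further scalars and vectors, each a custodial singlet or triplet. For every gauge group we bound the resonance loop by $\sqrt{1-a^2}$ times a factor fixed by the resonance masses and gauge couplings, where $a$ is the $hWW$ coupling in standard model units. For products of $SU(2)$'s the constant in this bound is optimal. If the Higgs and the lightest $\rho$ saturate the elastic sum rule, the $h\rho\rho$ coupling obeys $c_\rho\leq 1/(4a)$, which rules out the relation $c_\rho=a$ for all $a>1/2$. We find the exact allowed region for one $\rho$, and give the corrections due to a finite cutoff. We also show that axial resonances cannot lower the tree-level $S$-parameter at fixed $\rho$ mass and $\rho\pi\pi$ coupling.
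\end{quote}

\section{Introduction}

Precise measurements of the Higgs boson are one of the few ways to learn about a symmetry breaking sector whose other states are out of reach. If the Higgs coupling $a$ to the $W$ and $Z$ is smaller than its standard model (SM) value $a=1$, something else has to cancel the growth of the longitudinal scattering amplitudes. In composite models the natural candidate is a spin 1 triplet $\rho$ of the custodial symmetry. Its charged components run in the $h\to\gamma\gamma$ loop, weighted by the $h\rho\rho$ coupling $c_\rho$. One would therefore like to know what unitarity says about $c_\rho$.

Bellazzini, Cs\'aki, Hubisz, Serra and Terning \cite{Sketch} addressed this question in the effective theory of the Higgs and one $\rho$, whose amplitudes had been studied in \cite{HT}. From the scattering of the eaten Goldstone bosons, $\pi\pi\to\pi\pi$ and $\pi\pi\to\rho_L h$, they obtained
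\beq
a^2+\frac34 a_\rho^2=1\,,\qquad c_\rho=a\,,
\label{old}
\eeq
where $a_\rho$ measures the $\rho\pi\pi$ coupling. These relations give a large enhancement of the diphoton rate, which survives as $a\to1$. As those authors pointed out, $\pi\pi\to\rho_L\rho_L$ still grows with energy, so more states are needed and the inelastic sum rules are not robust. This leaves open which constraints hold whatever the extra states are.

Later work has followed two routes. The resonance loop has been computed in specific models, among them the two-link moose \cite{ACH}, the triangle moose \cite{AK}, and models with axial vectors \cite{axial}. On the model-independent side, the general conditions for tree unitarity \cite{CLT,GHW} were written down for any number of triplet vectors and singlet scalars by Abe, Nagai, Okawa and Tanabashi \cite{ANOT}. They combined several sum rules into a sum of squares to fix the off-diagonal $hW\rho$ coupling. Recent collider studies rely on the elastic sum rule, saturated by the Higgs and one triplet \cite{Englert}. It is also known that $a>1$ requires isospin 2 states \cite{FRU}. We are not aware of a bound on the diagonal $h\rho\rho$ couplings that holds for a general spectrum.

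In this paper we derive such bounds. We allow any gauge group and any finite number of scalars and vectors, provided that each is a custodial singlet or triplet. The sum rules we start from are special cases of those in \cite{CLT,GHW}, and the new results are the inequalities that follow from them. The useful channels are the same-sign ones, $\pi^+\pi^+$, $\pi^+\rho^+$ and $\rho^+\rho^+$. They have no $s$-channel poles, and in suitable combinations the unknown states contribute with a definite sign. We find that the two relations (\ref{old}) cannot both hold if $a>1/2$, and we obtain the optimal inequality that replaces the second one.

Section \ref{sec:lag} defines the class of theories. Section \ref{sec:rates} states the bounds and their consequences for $h\to\gamma\gamma$. They are derived in Section \ref{sec:unit}, where we also treat effective theories with a finite cutoff. Section \ref{sec:S} deals with the $S$-parameter. The sum rules, and the models that saturate the bounds, are worked out in two appendices.

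\section{Lagrangian for a General Resonance Sector}
\label{sec:lag}

\subsection{Parametrization of the couplings}

We consider a symmetry breaking sector with global symmetry $SU(2)_L\times SU(2)_R\to SU(2)_C$. As in the unitarity analysis of \cite{Sketch}, we work with tree-level couplings in the limit $g,g'\to0$. The sector contains $N$ massive vector triplets $\rho_n$, labeled by $n,l,k$, with $m_1\leq\dots\leq m_N$. It may also contain vector singlets, labeled by $\omega$. The index $\alpha$ runs over both kinds. The couplings of interest are
\beq
\mathcal L=a\Big(\frac{2m_W^2}{v}W^+_\mu W^{-\mu}+\frac{m_Z^2}{v}Z_\mu^2\Big)h
+\sum_n\Big[c_n\frac{m_n^2}{v}(\rho^a_{n\mu})^2h+a_n\frac{m_n}{2v}\epsilon^{abc}\rho^a_{n\mu}\partial^\mu\pi^b\pi^c\Big].
\label{lag}
\eeq
We choose the sign of $h$ so that $a\geq0$. For the lightest triplet we write $m_\rho$, $a_\rho$ and $c_\rho$, which agree with the parameters of \cite{Sketch}. We make two assumptions.
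\begin{itemize}
\item[(i)] The bosons of the sector are finitely many scalars and vectors. Each is a singlet or a triplet of $SU(2)_C$, with electric charge equal to the third component of isospin. In particular, none is doubly charged.
\item[(ii)] They form a renormalizable, spontaneously broken gauge theory.
\end{itemize}
Assumption (ii) expresses tree unitarity at all energies. By the theorem of \cite{CLT}, a tree-unitary theory with spins up to one is a spontaneously broken gauge theory, apart from possible mass terms for abelian vectors. Such a term can be traded for the VEV of an extra scalar without affecting \eq{lag}. We call a theory obeying (i) and (ii) a \emph{completion}. Assumption (ii) will be relaxed in Section \ref{sec:cutoff}. The parity $P_{LR}$ that exchanges $SU(2)_L$ and $SU(2)_R$ is not assumed unless we say so.

\subsection{Self-couplings of the resonances}

Let $G_\rho$ be the gauge group of the resonances. The group $SU(2)_L\times SU(2)_R\times G_\rho$ acts on the canonically normalized real scalars by real antisymmetric matrices. The VEV $\phi$ is annihilated by the custodial generators
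\beq
J^a=T_L^a+T_R^a+K^a\,,\qquad [J^a,J^b]=\epsilon^{abc}J^c\,,
\eeq
where the $K^a$ generate an $SU(2)$ inside $G_\rho$. The vector mass eigenstates couple to generators $T^a_n$ and $T_\omega$, in which we absorb the gauge couplings. The vectors $T_n^a\phi$ and $T_\omega\phi$ are mutually orthogonal, with lengths $m_n$ and $m_\omega$. The $\pi^a$ point along $A^a\phi$, where
\beq
A^a=\tfrac12(T_L^a-T_R^a)+V^a\,,\qquad |A^3\phi|=v/2\,.
\eeq
Here $V^a$ is the combination of the $T_n^a$ that makes $A^a\phi$ orthogonal to all the directions eaten by the resonances.

By (i), no commutator has an isospin 2 part, so
\begin{align}
[A^a,A^b]&=\epsilon^{abc}\big(\tfrac14J^c-U^c\big)\,,\qquad U^c=\textstyle\sum_k u_kT_k^c\,,\nonumber\\
[A^a,T_n^b]&=\epsilon^{abc}\textstyle\sum_k x_{nk}T_k^c+\delta^{ab}\sum_\omega x_{n\omega}T_\omega\,,\label{comm}\\
[T_n^a,T_l^b]&=\epsilon^{abc}\textstyle\sum_k g_{nlk}T_k^c+\delta^{ab}\sum_\omega g_{nl\omega}T_\omega\,.\nonumber
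\end{align}
The cubic couplings $g_{nlk}$ are totally symmetric, while $g_{nl\omega}=-g_{ln\omega}$. If $V=\sum_l \nu_lT_l$ then $x_{n\alpha}=\sum_l\nu_l\, g_{ln\alpha}$, so $x_{nk}$ is symmetric. The $u_k$ fix the couplings to two pions, $a_k^2=16m_k^2u_k^2/v^2$ (Appendix \ref{app:sum}).

We measure the strength of the resonance interactions by
\beq
g_n^2=\sum_{l,\alpha}g_{nl\alpha}^2\,,\qquad \Xi=\sum_{n=1}^N\frac{g_n^2v^2}{m_n^2}\,.
\eeq
The number $g_n^2$ is half the adjoint Casimir in the state $\rho_n$, so it is at most the largest value of $\frac12 g_i^2C_2(G_i)$ among the simple factors of $G_\rho$. For one triplet it is the usual $g_\rho^2$, and in the model of \cite{Sketch} one has $\Xi=1/a_\rho^2$.

We say that the theory is of \emph{moose type} if all $g_{nl\omega}$ vanish, in which case the $x_{n\omega}$ vanish too. This holds whenever there are no singlet vectors, and it always holds for $N=1$. The triplets then gauge $SU(2)^N$ (Appendix \ref{app:moose}).

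\section{Higgs boson rates: bounds on $h\to\gamma\gamma$}
\label{sec:rates}

For $m_n\gg m_h$ the resonances enter the diphoton amplitude only through
\beq
C=\sum_{n=1}^N c_n\,.
\eeq
In the approximation used in \cite{Sketch}, with $c_t$ the top coupling in SM units,
\beq
\Gamma/\Gamma_{\rm SM}(h\to\gamma\gamma)\simeq\Big[1+\frac98C+\frac97(a-1)-\frac27(c_t-1)\Big]^2.
\label{rate}
\eeq
Loops of charged scalars or new fermions would add separate terms to this amplitude. Our bounds concern the spin 1 term $C$.

\subsection{Any number of resonances}

Our main result is that every completion satisfies
\beq
\boxed{\;C^2\leq\eta\,(1-a^2)\,\Xi\;}\qquad
\eta=\begin{cases}1/3&\text{for one triplet,}\\ 1/2&\text{for moose type and any $N$,}\\ 4/3&\text{for any gauge group.}\end{cases}
\label{main}
\eeq
The value $1/3$ is attained, and $1/2$ is approached at large $N$, so neither can be improved. We do not know whether $4/3$ is optimal. The bound is independent of the number and the masses of the scalars.

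The resonance loop must therefore vanish as $a\to1$ at fixed resonance masses and gauge couplings. For example, one triplet with $m_\rho=3\TeV$ and $g_\rho=6$ gives $|c_\rho|<0.07$ if $a\geq0.97$. Conversely, a nonzero $c_\rho$ from one triplet requires $m_\rho\leq g_\rho v\sqrt{(1-a^2)/3}\,/|c_\rho|$.

\subsection{Close to the elastic sum rule}

Stronger statements hold when the Higgs and the vectors come close to unitarizing $\pi\pi$ scattering by themselves. Define
\beq
\delta_\rho=1-a^2-\frac34a_\rho^2\,,\qquad \delta=1-a^2-\frac34\sum_na_n^2\,.
\eeq
In any completion $\delta_\rho\geq\delta\geq0$. If no new vector is lighter than the $\rho$, then for any gauge group
\beq
\boxed{\;a\,c_\rho\leq\frac14+\sqrt{\delta_\rho\Big(\frac{\hat g_\rho^2v^2}{4m_\rho^2}-c_\rho^2\Big)}\;}
\label{light}
\eeq
where $\hat g_\rho^2=\sum_kg_{11k}^2$ is the quartic self-coupling of the $\rho$. At $\delta_\rho=0$ there is an exact sum rule,
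\beq
a\,c_\rho=\frac14-\sum_\alpha x_{1\alpha}^2\Big(\frac{2m_\alpha^2}{m_\rho^2}-1\Big)\leq\frac14\,.
\label{exact}
\eeq
Heavier vectors can only reduce $c_\rho$, and heavier scalars do not affect it at all. In particular, the two relations (\ref{old}) are compatible only for $a\leq1/2$. For one triplet, $\delta_\rho=0$ and $c_t=1$, \eq{rate} gives
\begin{center}
\begin{tabular}{l|cccc}
$\Gamma/\Gamma_{\rm SM}(h\to\gamma\gamma)$ & $a=0.5$ & $a=0.8$ & $a=0.9$ & $a\to1$\\ \hline
$c_\rho=a$ & 0.85 & 2.70 & 3.55 & 4.52\\
$c_\rho=1/(4a)$, the largest allowed & 0.85 & 1.20 & 1.40 & 1.64
\end{tabular}
\end{center}
The last entry does not contradict \eq{main}, because $\Xi=1/a_\rho^2$ diverges in that limit.

The heavier triplets have loops of their own. In a completion of moose type their total obeys
\beq
-\sqrt{\delta\,\Xi/2}\;\leq\; a\,C\;\leq\;\frac N4+\sqrt{\delta\,\Xi/2}\,.
\label{tower}
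\eeq
At $\delta=0$ this reads $0\leq aC\leq N/4$, with no reference to masses or gauge couplings. The upper value is attained for every $N$ and every $a\in[1/2,1)$. Reaching $C=a$ with $\delta=0$ thus takes at least $4a^2$ triplets.

\subsection{The exact region for a single $\rho$}

Finally, take the vector content of \cite{Sketch}: one triplet, even under $P_{LR}$. A completion with couplings $(a,a_\rho,c_\rho)$ exists if and only if
\beq
0<a_\rho^2\leq1\,,\qquad 4a_\rho^2c_\rho^2\leq1\,,\qquad (a-a_\rho^2c_\rho)^2\leq(1-a_\rho^2)(1-4a_\rho^2c_\rho^2)\,.
\label{ellipse}
\eeq
At fixed $a_\rho$ this is an ellipse. The elastic sum rule $\delta_\rho=0$ selects the single point $c_\rho=1/(4a)$, and is possible only for $a\geq1/2$. The relation $c_\rho=a$ requires $a^2(1+3a_\rho^2)\leq1$, while $c_\rho=0$ requires $a^2+a_\rho^2\leq1$. The whole region is covered by the triangle moose of \cite{AK} with one extra gauge singlet scalar, so no larger scalar sector obeying (i) can do better. In that model $c_\rho$ can differ from $a$ because a $P_{LR}$-odd triplet scalar contributes to $\pi\pi\to\rho_Lh$.

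\section{Unitarity in same-sign scattering}
\label{sec:unit}

\subsection{Sum rules}

Each singlet scalar has its own couplings $a$ and $c_n$. We collect them into vectors $\vec a$ and $\vec c_n$ in the space of singlet scalars, and set $\vec C=\sum_n\vec c_n$. The Higgs is a unit vector $\hat h$ in this space, with $a=\hat h\cdot\vec a$ and $c_n=\hat h\cdot\vec c_n$. In Appendix \ref{app:sum} we show that
\begin{align}
|\vec a|^2&=1-\frac{12}{v^2}\sum_km_k^2u_k^2=1-\frac34\sum_ka_k^2\,,\label{sr1}\\
m_n^2\;\vec a\cdot\vec c_n&=\sum_km_k^2u_kg_{nnk}+2\sum_\alpha x_{n\alpha}^2(m_n^2-m_\alpha^2)\,,\label{sr2}\\
\frac{4m_n^2m_l^2}{v^2}\;\vec c_n\cdot\vec c_l&=2\sum_\alpha g_{nl\alpha}^2(m_n^2+m_l^2-m_\alpha^2)-\sum_km_k^2g_{nnk}g_{llk}\,,\label{sr3}\\
\frac14&=\sum_ku_kg_{nnk}+\sum_\alpha x_{n\alpha}^2\,.\label{sr4}
\end{align}
The first three cancel the term linear in $t$ in elastic $\pi^+\pi^+$, $\pi^+\rho_n^+$ and $\rho_n^+\rho_l^+$ scattering. The last is a Jacobi identity. \eq{sr1} shows that $\delta=|\vec a|^2-a^2\geq0$.

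\eq{sr2} is the average of two finer relations,
\beq
m_n^2\;\vec a\cdot\vec c_n=p_n+4\sum_\omega x_{n\omega}^2(m_n^2-m_\omega^2)=q_n+4\sum_kx_{nk}^2(m_n^2-m_k^2)\,,
\label{fine}
\eeq
in which $p_n$ and $q_n$ are sums of squared couplings that satisfy
\beq
p_n+q_n=2\sum_km_k^2u_kg_{nnk}\,,\qquad p_n\geq0\,,\qquad q_n\geq\sum_kx_{nk}^2\frac{(m_n^2-m_k^2)^2}{m_k^2}\,.
\label{pq}
\eeq

\subsection{The sum over all resonances}
\label{sec:all}

We now prove \eq{main}. Define
\beq
d_k=\sum_n\frac{g_{nnk}}{m_n^2}\,,\quad \mathcal Y=\sum_km_k^2u_kd_k\,,\quad \mathcal D=\sum_km_k^2d_k^2\,,\quad
\mathcal G=\sum_{n,l,\alpha}g_{nl\alpha}^2\frac{m_n^2+m_l^2-m_\alpha^2}{m_n^2m_l^2}\,.
\eeq
By \eq{pq}, $2\mathcal Y=\sum_n(p_n+q_n)/m_n^2\geq0$.

The mass differences in \eq{sr2} have no definite sign. However, $C$ is a sum over all triplets, and because $x_{nk}$ is symmetric the triplet terms combine into
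\beq
\Sigma\equiv\sum_{n,k}x_{nk}^2\frac{m_n^2-m_k^2}{m_n^2}=-\frac12\sum_{n,k}x_{nk}^2\frac{(m_n^2-m_k^2)^2}{m_n^2m_k^2}\leq0\,.
\eeq
For moose type, \eq{sr2} gives $\vec a\cdot\vec C=\mathcal Y+2\Sigma$, and \eq{fine} gives $\vec a\cdot\vec C=\sum_np_n/m_n^2$. Hence
\beq
0\leq\vec a\cdot\vec C\leq \mathcal Y\qquad\text{(moose type)}.
\label{aCmoose}
\eeq
For a general gauge group we use the second form in \eq{fine}, $\vec a\cdot\vec C=\sum_nq_n/m_n^2+4\Sigma$. From \eq{pq} we have $-2\Sigma\leq\sum_nq_n/m_n^2\leq2\mathcal Y$. In both cases, then,
\beq
|\vec a\cdot\vec C|\leq\kappa\,\mathcal Y\,,
\label{aC}
\eeq
with $\kappa=1$ for moose type and $\kappa=2$ in general.

Next, summing \eq{sr3} gives
\beq
|\vec C|^2=\frac{v^2}{4}(2\mathcal G-\mathcal D)\,,
\label{CC}
\eeq
and in particular $\mathcal D\leq2\mathcal G$. To bound $\mathcal G$, let $x,y,z$ be the three squared masses in a given term. For triplets we can symmetrize over them,
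\beq
\frac{x+y-z}{xy}\;\to\;\frac{2(xy+yz+zx)-x^2-y^2-z^2}{3xyz}\leq\frac13\Big(\frac1x+\frac1y+\frac1z\Big).
\eeq
For singlets we use $(x+y-z)/xy\leq1/x+1/y$. The result is
\beq
v^2\mathcal G\leq\Xi\quad\text{(moose type)},\qquad v^2\mathcal G\leq2\,\Xi\quad\text{(in general)}.
\label{G}
\eeq

Since $\hat h$ is a unit vector, for any real $\lambda$ we have
\begin{align}
(a+\lambda C)^2\leq|\vec a+\lambda\vec C|^2
&\leq1+\sum_km_k^2\Big(-\frac{12}{v^2}u_k^2+2\kappa|\lambda|u_kd_k\Big)+\lambda^2|\vec C|^2\nonumber\\
&\leq1+\lambda^2v^2\Big(\frac{\mathcal G}{2}+\frac{\kappa^2-3}{12}\,\mathcal D\Big).
\label{chain}
\end{align}
In the last step we maximized over each $u_k$ and used \eq{CC}. For one triplet $v^2\mathcal G=v^2\mathcal D=\Xi$, and the coefficient of $\lambda^2$ is $\Xi/3$. For moose type it is at most $v^2\mathcal G/2\leq\Xi/2$. In general it is at most $2v^2\mathcal G/3\leq4\Xi/3$. Thus $(a+\lambda C)^2\leq1+\eta\,\Xi\lambda^2$. Setting $\lambda=C/(a\eta\,\Xi)$, or sending $\lambda\to\infty$ if $a=0$, gives \eq{main}.

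For \eq{tower} we need one more fact about moose type, which is proved in Appendix \ref{app:hardy}:
\beq
\sum_km_k^2u_kg_{nnk}\leq\frac{m_n^2}{4}\qquad\text{for every }n.
\label{hardy}
\eeq
It implies $\mathcal Y\leq N/4$. Write $\vec a=a\hat h+\vec a_\perp$, so that $aC=\vec a\cdot\vec C-\vec a_\perp\cdot\vec C$. Here $|\vec a_\perp|^2=\delta$, and $|\vec C|^2\leq\Xi/2$ by Eqs.~(\ref{CC}) and (\ref{G}). Together with \eq{aCmoose} this gives \eq{tower}.

\subsection{The lightest resonance}
\label{sec:lightest}

Let $r_\alpha=m_\alpha^2/m_\rho^2\geq1$. Combining Eqs.~(\ref{sr2}) and (\ref{sr4}), and using \eq{sr3}, we find
\begin{align}
\vec a\cdot\vec c_1&=\frac14+\sum_{k\geq2}(r_k-1)u_kg_{11k}-\sum_\alpha x_{1\alpha}^2(2r_\alpha-1)\,,\label{ac1}\\
|\vec c_1|^2&=\frac{v^2}{4m_\rho^2}\sum_kg_{11k}^2(4-3r_k)\,.
\end{align}
If $\delta_\rho=0$, then \eq{sr1} forces $\vec a=a\hat h$ and $u_k=0$ for $k\geq2$. \eq{ac1} then becomes \eq{exact}.

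For general $\delta_\rho$, consider $|\vec a+\lambda\vec c_1|^2$ with $\lambda\geq0$. The $x_{1\alpha}$ terms are not positive and can be dropped. A triplet with $k\geq2$ contributes
\beq
-\frac{12r_km_\rho^2}{v^2}u_k^2+2\lambda(r_k-1)u_kg_{11k}+\frac{\lambda^2v^2g_{11k}^2}{4m_\rho^2}(4-3r_k)
\leq\frac{\lambda^2v^2g_{11k}^2}{4m_\rho^2}\cdot\frac{10-8r_k+1/r_k}{3}\,,
\eeq
again by maximizing over $u_k$. The last factor equals one at $r_k=1$ and decreases with $r_k$. Therefore
\beq
(a+\lambda c_\rho)^2\leq1-\frac34a_\rho^2+\frac\lambda2+\lambda^2\frac{\hat g_\rho^2v^2}{4m_\rho^2}\qquad\text{for all }\lambda\geq0\,.
\label{copos}
\eeq
A polynomial $b_0+2b_1\lambda+b_2\lambda^2$ is nonnegative for $\lambda\geq0$ only if $b_0,b_2\geq0$ and $b_1\geq-\sqrt{b_0b_2}$. This gives \eq{light}. The factor above is negative for $r_k\geq1.35$. If all the other triplets are that heavy, $\hat g_\rho$ may be replaced by the cubic coupling $g_\rho=g_{111}$.

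For a single $P_{LR}$-even triplet all $x_{1\alpha}$ vanish, since $A^a$ is odd. \eq{sr4} then gives $u_1g_\rho=1/4$, which is the relation $m_\rho^2=a_\rho^2g_\rho^2v^2$ of \cite{Sketch}. The sum rules reduce to
\beq
|\vec a|^2=1-\frac34a_\rho^2\,,\qquad\vec a\cdot\vec c_1=\frac14\,,\qquad|\vec c_1|^2=\frac1{4a_\rho^2}\,.
\eeq
The vector $\vec a-a_\rho^2\vec c_1$ is thus orthogonal to $\vec c_1$ and has squared length $1-a_\rho^2$. Projecting the unit vector $\hat h$ on these two directions gives \eq{ellipse}. The converse is shown in Appendix \ref{app:models}.

\subsection{Effective theories with a finite cutoff}
\label{sec:cutoff}

We now keep (i) but drop (ii), and allow any two-derivative gauged nonlinear sigma model with the same symmetries. This includes the Lagrangian of \cite{Sketch}, nonlinear mooses, and pseudo-Goldstone Higgs models whose fields obey (i). Let $i=0$ denote the pion and $i=n$ the longitudinal $\rho_n$. The same-sign amplitudes now grow as
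\beq
\mathcal A(i^+j^+\to i^+j^+)=\frac{R_{ij}\,t+R'_{ij}\,u}{v^2}+\mathcal O(E^0)\,,
\label{amp}
\eeq
with $R'_{ii}=R_{ii}$. Appendix \ref{app:curved} shows that the values of $|\vec a|^2$, $\vec a\cdot\vec c_n$ and $\vec c_n\cdot\vec c_l$ in Eqs.~(\ref{sr1})--(\ref{sr3}) are shifted by $-R_{00}$, $-R_{0n}$ and $-R_{nl}$. \eq{sr4} is unchanged.

As a check, this gives $R_{01}=\frac14-ac_\rho$ in the model of \cite{Sketch}. The two isospin structures of $\pi\pi\to\rho_L\rho_L$ computed there add up to $[(ac_\rho-\frac14)s+\frac14(a_\rho^2-2)t]/v^2$ for $\pi^+\pi^-\to\rho^+_L\rho^-_L$. After crossing, this agrees with \eq{amp} up to the phase of the longitudinal states.

For $i\neq j$ the growing parts of the $s$ and $p$ waves are
\beq
-\frac{s\,(R_{ij}+R'_{ij})}{32\pi v^2}\qquad\text{and}\qquad\frac{s\,(R_{ij}-R'_{ij})}{96\pi v^2}\,.
\eeq
For identical particles the $s$ wave is $-sR_{ii}/32\pi v^2$. We require these terms to stay below $1/2$ in modulus up to $s=\Lambda^2$. This is the usual leading-energy definition of the cutoff, and it is accurate only when $\Lambda$ is well above the masses. It gives
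\beq
|R_{ii}|\leq\epsilon\,,\qquad|R_{ij}|\leq2\epsilon\,,\qquad\epsilon=\frac{16\pi v^2}{\Lambda^2}\,.
\eeq

The derivation of \eq{copos} used only Eqs.~(\ref{sr1})--(\ref{sr4}). Its right-hand side therefore increases by at most $\epsilon(1+4\lambda+\lambda^2)$, and \eq{light} becomes
\beq
a\,c_\rho\leq\frac14+2\epsilon+\sqrt{(\delta_\rho+\epsilon)\Big(\frac{\hat g_\rho^2v^2}{4m_\rho^2}-c_\rho^2+\epsilon\Big)}\,,
\label{lighteps}
\eeq
with both factors under the root nonnegative. For moose type and $\lambda\geq0$, \eq{chain} likewise needs only Eqs.~(\ref{sr1})--(\ref{sr3}). Its right-hand side increases by at most $\epsilon(1+4N\lambda+2N^2\lambda^2)\leq\epsilon(3+4N^2\lambda^2)$. Optimizing over $\lambda$ as before, we obtain for $C\geq0$
\beq
\frac{a^2}{1+3\epsilon}+\frac{C^2}{\Xi/2+4N^2\epsilon}\leq1\,.
\eeq

As an example take the benchmark $a=c_\rho=0.8$, $a_\rho^2=0.48$ of \cite{Sketch}, with $g_\rho v/m_\rho=1/a_\rho$. Add any singlet or triplet scalars, and any singlet or triplet vectors heavier than $1.2\,m_\rho$. Then \eq{lighteps} applies with $\hat g_\rho$ replaced by $g_\rho$, and it requires $\epsilon>0.156$, or $\Lambda<4.5\TeV$. (Bounding the partial waves by one, as in \cite{Sketch}, multiplies this by $\sqrt2$.) The relations (\ref{old}) can therefore hold in an effective theory with a low cutoff, but none of these states can raise the cutoff beyond this value.

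\section{Electroweak Precision Constraints: a Lower Bound on $\hat S$}
\label{sec:S}

A single $P_{LR}$-even $\rho$ gives $\hat S=a_\rho^2m_W^2/m_\rho^2$ at tree level, in the notation of \cite{BPRS}. An axial vector contributes with the opposite sign, and it was suggested in \cite{Sketch} that this could relax the limit on $m_\rho$. The total is known to be nonnegative in linear mooses \cite{CDD} and in holographic models \cite{holoS}. It is also bounded below if one vector and one heavier axial vector saturate the first Weinberg sum rule \cite{Pich}. We now show that in every completion, for any gauge group and any ordering of the masses,
\beq
\hat S\geq\sum_na_n^2\,\frac{m_W^2}{m_n^2}\,.
\label{Sbound}
\eeq

In a background of $W^3$ and $B$, the mass term is minimized when the resonance field, written as an element of the Lie algebra, equals
\beq
gW^3_\mu\big(\tfrac12K^3+V^3\big)+g'B_\mu\big(\tfrac12K^3-V^3\big).
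\eeq
Inserting this in the resonance kinetic term gives a $W^3B$ kinetic mixing, from which
\beq
\hat S=g^2\big[\tfrac14(K,K)-(V,V)\big]\,.
\eeq
Here $(\cdot\,,\cdot)$ is the inner product in which the $T_n$ are orthonormal. In Appendix \ref{app:moose} we show that there are mutually orthogonal triplets $e_i$ such that
\beq
K=\sum_ie_i\,,\qquad V=\sum_iV_ie_i\,,\qquad U=\sum_iU_ie_i\,,\qquad 0\leq U_i=\tfrac14-V_i^2\leq\tfrac14\,.
\label{frame}
\eeq
It follows that
\beq
\hat S=g^2\sum_iU_i\,(e_i,e_i)\geq4g^2\sum_iU_i^2\,(e_i,e_i)=4g^2\sum_nu_n^2\,,
\eeq
which is \eq{Sbound}. The first equality extends the linear moose formula of \cite{CDD}.

Once the mass of the $\rho$ and its coupling to $\pi\pi$ are fixed, the single-$\rho$ value of $\hat S$ is thus the smallest possible. If $\delta_\rho=0$, then $\hat S\geq\frac43(1-a^2)m_W^2/m_\rho^2$. For $a=0.8$, a tree-level $\hat S\leq10^{-3}$ requires $m_\rho>1.7\TeV$, whatever axial vectors are present. In a completion, any cancellation has to come from loops or from fermion vertex corrections.

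\section{Conclusions}

We have bounded the Higgs coupling to spin 1 resonances without truncating the spectrum that restores unitarity. The total resonance contribution to $h\to\gamma\gamma$ is at most $\sqrt{\eta(1-a^2)\Xi}$, with the optimal $\eta$ for one triplet and for general mooses. When the Higgs and the lightest $\rho$ saturate the elastic sum rule, $c_\rho=a$ is replaced by $c_\rho\leq1/(4a)$. This lowers the largest enhancement from one triplet from about 4.5 to about 1.6. Under the same assumptions, extra resonances cannot reduce the tree-level $S$-parameter.

These results hold for tree-level couplings, at leading order in $g$ and $g'$, and for spins up to one. They do not cover the towers of higher spin states of a QCD-like theory. Assumption (i) cannot simply be dropped, since Appendix \ref{app:models} gives a model with a quintuplet scalar that violates \eq{main}. In a custodial theory, a violation of the bounds would point to bosons outside (i), such as doubly charged ones, to higher spins, or to a low cutoff.

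\appendix
\section*{Appendix}

\section{Derivation of the sum rules}
\label{app:sum}

\subsection{Renormalizable theories}

For generators $P,Q,R$, the quantity $P\phi\cdot RQ\phi$ is antisymmetric in $P$ and $Q$. Exchanging $R$ and $Q$ changes it by $P\phi\cdot[R,Q]\phi$. Applying these two operations alternately three times gives
\beq
2\,P\phi\cdot RQ\phi=P\phi\cdot[R,Q]\phi+R\phi\cdot[P,Q]\phi+Q\phi\cdot[P,R]\phi\,.
\label{koszul}
\eeq
Commuting $P$ through $Q$ once, we also have
\beq
PP\phi\cdot QQ\phi=|QP\phi|^2+[P,Q]\phi\cdot QP\phi-P\phi\cdot[P,Q]Q\phi\,.
\label{step}
\eeq
Evaluating the last two terms with \eq{koszul} yields
\beq
PP\phi\cdot QQ\phi=|QP\phi|^2-|[P,Q]\phi|^2-Q\phi\cdot[P,[P,Q]]\phi\,.
\label{master}
\eeq

For two triplets of generators $X^a$ and $Y^a$, assumption (i) implies
\beq
[X^a,Y^b]=\epsilon^{abc}(X\circ Y)^c+\delta^{ab}\Omega(X,Y)\,,\qquad Y^aX^b\phi=\delta^{ab}\chi+\epsilon^{abc}\tau^c\,,
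\label{decomp}
\eeq
for some vectors $\chi$ and $\tau^c$. The product $\circ$ is symmetric and $\Omega$ is antisymmetric. Numerical superscripts on generators are always isospin indices. We write
\beq
\langle X,Y\rangle=X^3\phi\cdot Y^3\phi\,,\qquad\sigma_X=-X^1X^1\phi=-X^2X^2\phi=-X^3X^3\phi\,.
\eeq
Shifting $\phi\to\phi+h\hat h$ in the vector mass terms and comparing with \eq{lag}, we identify
\beq
\vec a=\frac4v\,\sigma_A\,,\qquad\vec c_n=\frac{v}{m_n^2}\,\sigma_{T_n}\,.
\eeq
The $\rho_k\pi\pi$ coupling is $(4/v^2)\,A^1\phi\cdot T_k^3A^2\phi$, which equals $-2u_km_k^2/v^2$ by \eq{koszul}. Hence $a_k^2=16m_k^2u_k^2/v^2$.

Set $Z=Y\circ Y$. Eqs.~(\ref{decomp}) and (\ref{koszul}) give
\begin{align}
|Y^1X^1\phi|^2+|Y^2X^1\phi|^2&=Y^1X^1\phi\cdot Y^2X^2\phi-Y^2X^1\phi\cdot Y^1X^2\phi\nonumber\\
&=-X^1\phi\cdot[Y^1,Y^2]X^2\phi=\langle X,X\circ Z\rangle-\tfrac12\langle X\circ X,Z\rangle\,.
\label{squares}
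\end{align}
The gauge kinetic term defines an invariant inner product $(\cdot\,,\cdot)$ on the Lie algebra of $G_\rho$. By the Jacobi identity it satisfies $([P,Q],[R,S])=([P,R],[Q,S])-([P,S],[Q,R])$. For triplets of $G_\rho$ generators this becomes
\beq
(X\circ X,Y\circ Y)=(X\circ Y,X\circ Y)+\big(\Omega(X,Y),\Omega(X,Y)\big)\,.
\label{jacobi}
\eeq
Taking $X=T_n$ and $Y=T_l$ gives $\sum_kg_{nnk}g_{llk}=\sum_\alpha g_{nl\alpha}^2$. Taking $X=V$ and $Y=T_n$ gives \eq{sr4}, because $V\circ V=\frac14K-U$ and $(K,T_n\circ T_n)=(K\circ T_n,T_n)=1$.

\paragraph{$\pi\pi$.} Use \eq{master} with $P=A^1$ and $Q=A^2$. We have $[A^1,A^2]\phi=-U^3\phi$ and $A^2A^1\phi=\frac12U^3\phi$. Also $[A^1,[A^1,A^2]]=-\frac14A^2$ up to generators of $G_\rho$, which do not contribute. Thus $|\sigma_A|^2=v^2/16-\frac34\langle U,U\rangle$, which is \eq{sr1}.

\paragraph{$\pi\rho$.} If $Q=T_n^b$, invariance of the inner product turns the last term of \eq{master} into $+m_n^2([P,Q],[P,Q])$. Taking $P=A^1$ and $b=1,2$ gives \eq{fine}, with
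\beq
p_n=4|T_n^1A^1\phi|^2\,,\qquad q_n=4|T_n^2A^1\phi|^2\,.
\eeq
\eq{squares} with $X=A$ and $Y=T_n$ gives $p_n+q_n=2\langle U,T_n\circ T_n\rangle$. By \eq{koszul}, the component of $T_n^2A^1\phi$ along the unit vector $T_k^3\phi/m_k$ is $x_{nk}(m_n^2-m_k^2)/2m_k$. This proves \eq{pq}, and with it \eq{sr2}.

\paragraph{$\rho\rho$.} Add the two versions of \eq{master} with $P=T_n^1$ and $Q=T_l^1,T_l^2$, and use \eq{squares}:
\beq
2\,\sigma_{T_n}\cdot\sigma_{T_l}=\sum_kg_{nnk}g_{llk}\big(m_n^2-\tfrac12m_k^2\big)+\sum_\alpha g_{nl\alpha}^2(m_l^2-m_\alpha^2)\,.
\eeq
With \eq{jacobi} this is \eq{sr3}.

\subsection{Nonlinear sigma models}
\label{app:curved}

On a curved scalar manifold each generator $P$ acts by a Killing vector $k_P$. At the vacuum, replace $P\phi$ by $k_P$, and the matrix $P$ by the antisymmetric matrix $\hat P=\nabla k_P$. The standard identities for Killing vectors \cite{Kostant} read
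\beq
\hat Pk_Q-\hat Qk_P=k_{[P,Q]}\,,\qquad w\cdot\big([\hat P,\hat Q]-\widehat{[P,Q]}\big)w'=\mathcal R(k_P,k_Q,w,w')\,.
\eeq
Here $\mathcal R$ is the Riemann tensor, with $\mathcal R(w,w',w,w')\geq0$ on a sphere.

The first identity is all that is needed for \eq{koszul}. A commutator of matrices was used only in Eqs.~(\ref{step}) and (\ref{squares}). The right-hand sides of Eqs.~(\ref{master}) and (\ref{squares}) therefore acquire the terms $-\mathcal R(k_P,k_Q,k_P,k_Q)$ and $-\mathcal R(k_{X^1},k_{X^2},k_{Y^1},k_{Y^2})$. Let $\xi^a$ and $\zeta^a$ be the unit Goldstone directions of the states $i$ and $j$. The scalar product of their coupling vectors is then shifted by $-R_{ij}$, where
\beq
R_{ij}=\frac{v^2}{2}\big[\mathcal R(\xi^1,\zeta^1,\xi^1,\zeta^1)+\mathcal R(\xi^1,\zeta^2,\xi^1,\zeta^2)+\mathcal R(\xi^1,\xi^2,\zeta^1,\zeta^2)\big]=v^2\,\mathcal R(\xi^+,\zeta^-,\xi^-,\zeta^+)\,.
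\eeq
The last step uses custodial symmetry and the Bianchi identity, with $\xi^\pm=(\xi^1\pm i\xi^2)/\sqrt2$.

By the equivalence theorem, the leading amplitude for four incoming states is that of the sigma model, $s\,\mathcal R_{1324}+t\,\mathcal R_{1234}$ \cite{geometry}. At $u=0$ it equals $t\,\mathcal R_{1432}$. Taking the four states to be $\xi^+,\zeta^+,\xi^-,\zeta^-$ identifies $R_{ij}$ with the coefficient in \eq{amp}.

\section{Moose diagrams}
\label{app:moose}

\subsection{Reduction to a moose}

The triplets of $G_\rho$ generators form a Jordan algebra under $\circ$, as in the construction of Tits \cite{Tits}. To see this, note that the Jacobi identity for $X^1,Y^1,Z^2$ gives
\beq
X\circ(Y\circ Z)=Y\circ(X\circ Z)\qquad\text{whenever }\Omega(X,Y)=0\,.
\label{commute}
\eeq
The Jacobi identity for $X^1,X^2,X^3$ gives $\Omega(X\circ X,X)=0$. Together these are the Jordan identity. The unit is $K$, and the algebra is Euclidean because $g_{nlk}$ is totally symmetric.

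The spectral theorem for such algebras (\cite{FK}, Theorem III.1.1) states that any element is a real combination of elements $e_i$ with
\beq
e_i\circ e_j=\delta_{ij}e_i\,,\qquad\sum_ie_i=K\,.
\eeq
We apply it to $V$. For moose type more is true. All multiplication operators commute, by \eq{commute}, and a common eigenbasis can be rescaled to give $N$ such $e_i$ spanning all the triplets.

For $i\neq j$ we have $(e_i,e_j)=(e_i,e_i\circ e_j)=0$, and then $\Omega(e_i,e_j)=0$ by \eq{jacobi}. The $e_i^a$ thus generate commuting $SU(2)$'s. We regard them as sites, together with $e_L=T_L$ and $e_R=T_R$.

A scalar multiplet with spins $j_i$ under these groups contains custodial isospin $\sum_ij_i$. By (i) it must be trivial, a triplet of one site, or a bidoublet of two sites. Among the nontrivial ones only a bidoublet can have a custodial VEV. Each such bidoublet is a link $\ell=(ij)$, with a VEV of length $f_\ell$ along a unit vector $\hat h_\ell$. For $X=\sum_iX_ie_i$, and with $\Delta_\ell X=X_i-X_j$,
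\beq
\langle X,Y\rangle=\frac14\sum_\ell f_\ell^2\,\Delta_\ell X\,\Delta_\ell Y\,,\qquad\sigma_X=\frac14\sum_\ell f_\ell\,(\Delta_\ell X)^2\,\hat h_\ell\,.
\label{graph}
\eeq
The first expression is the familiar graph Laplacian of a moose.

The triplet $A$ has values $V_L=\frac12$, $V_R=-\frac12$, and $V_i$ on the gauged sites. The condition $\langle A,e_i\rangle=0$ says that $V_i$ is the average of its neighbors, with weights $f_\ell^2$. Every site is connected to $L$ or $R$, since otherwise there would be a massless triplet. The maximum principle then gives $|V_i|\leq\frac12$. Since $U=\frac14K-V\circ V$, this proves \eq{frame}.

\subsection{Proof of \eq{hardy}}
\label{app:hardy}

We use the standard ground state argument for Hardy inequalities. Set $U_L=U_R=0$. For any $X$ vanishing at $L$ and $R$ we have $\langle U,X\rangle=\sum_i\mu_iX_i$, where
\beq
\mu_i=\frac14\sum_{\ell=(ij)}f_\ell^2\,(V_j^2-V_i^2)=\frac14\sum_{\ell=(ij)}f_\ell^2\,(V_j-V_i)^2\geq0\,.
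\eeq
The sums run over the links at site $i$, and the second equality uses the averaging property of $V$.

For moose type we can write $T_n=\sum_i\psi_ie_i$. Take $X_i=\psi_i^2/(U_i+\varepsilon)$ with $\varepsilon>0$. For positive $y,y'$ one has $(y-y')(\psi^2/y-\psi'^2/y')\leq(\psi-\psi')^2$. Applying this on each link, and using $U_i\leq\frac14$,
\beq
\frac{\langle U,T_n\circ T_n\rangle}{\frac14+\varepsilon}\leq\sum_i\frac{\mu_i\psi_i^2}{U_i+\varepsilon}=\langle U,X\rangle\leq\langle T_n,T_n\rangle=m_n^2\,.
\eeq
Sending $\varepsilon\to0$ gives \eq{hardy}.

\subsection{Models that saturate the bounds}
\label{app:models}

In the models below the Higgs can point in any direction $\hat h$. Write the links as quaternions $\Phi_{ij}$ and add one gauge singlet scalar. Take as potential a positive quadratic form in this singlet and in the $|\Phi_\ell|^2-f_\ell^2$. For each triangle add a small positive multiple of $|\Phi_{ij}\Phi_{jk}-(f_{ij}f_{jk}/f_{ik})\Phi_{ik}|^2$, which gives mass to the uneaten triplets. This potential is renormalizable and is minimized at $\phi$. The quadratic form can be chosen to give any positive mass matrix for the singlets.

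\paragraph{One triplet.} Link one gauged site to $L$ and to $R$ with equal VEVs $f_1$, and link $L$ to $R$ with VEV $f_0$. Then $v^2=f_0^2+f_1^2/2$ and $a_\rho^2=f_1^2/2v^2$, which can take any value in $(0,1]$. \eq{graph} gives
\beq
\vec a=\sqrt{1-a_\rho^2}\;\hat h_0+\frac{a_\rho}{2}\,\hat h_+\,,\qquad\vec c_1=\frac{1}{2a_\rho}\,\hat h_+\,,
\eeq
where $a_\rho>0$ and $\hat h_+$ is the even combination of the two equal links. These couplings agree with \cite{AK}. As $\hat h$ varies over $\hat h_0$, $\hat h_+$ and the gauge singlet, they fill the region (\ref{ellipse}). Its boundary point $a=c_\rho=(1+3a_\rho^2)^{-1/2}$ saturates \eq{main} with $\eta=1/3$.

If the $LR$ link is replaced by a $(\mathbf3,\mathbf3)$ \cite{GM}, which contains a quintuplet, the coefficient of $\hat h_0$ is multiplied by $\sqrt{8/3}$. For small $a_\rho$ one can then have $a=1$ with $c_\rho\neq0$, in violation of \eq{main}.

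\paragraph{The value $N/4$.} Take $N$ gauged sites, each linked to $L$ and to $R$ with equal VEVs, together with an $LR$ link. Then $V=0$, and each $T_n$ lives on one site. Eqs.~(\ref{sr2}) and (\ref{sr4}) give $\vec a\cdot\vec c_n=1/4$. Choosing $\hat h$ along $\vec a$ gives $\delta=0$ and $aC=N/4$, with $a^2=\frac14+\frac34f_0^2/v^2$.

\paragraph{The value $\eta=1/2$.} Take $N$ sites with equal gauge couplings $g_\rho$. Link every pair of them with VEV $2F$, link each of them to $L$ with VEV $2\sqrt b\,F$, and link $L$ to $R$ with VEV $v$. All $V_i$ equal $\frac12$, so $\vec a=\hat h_{LR}$ is a unit vector orthogonal to $\vec C$. We can thus choose $\hat h$ so that $C^2=(1-a^2)|\vec C|^2$.

One triplet has squared mass $bg_\rho^2F^2$, and the other $N-1$ have $(N+b)g_\rho^2F^2$. The component of $\vec C$ along each link between gauged sites is $v/[F(N+b)]$. Hence
\beq
\Xi=\frac{v^2}{F^2}\Big(\frac1b+\frac{N-1}{N+b}\Big),\qquad|\vec C|^2\geq\frac{v^2}{F^2}\,\frac{N(N-1)}{2(N+b)^2}\,.
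\eeq
For $b=\sqrt N$ and $N\to\infty$, the ratio $|\vec C|^2/\Xi$ tends to $1/2$.

\end{document}
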